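\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\hO}{\widehat{\mathbf{\Omega}}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A cellular model for the iterated path fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the necklace model of the path fibration, due to Rivera and Saneblidze, to all iterated loop spaces. To a pointed simplicial set $X$, subject to no connectivity or Kan condition, we assign functorially a sequence of filtered topological monoids $\hO^nX\simeq\Omega^n|X|$, together with models of the path fibrations relating them. Up to homotopy each filtration is a skeletal one, and the cells of $\hO^nX$ are the necklaces of cells of $\hO^{n-1}X$. The cellular chains form a functorial $n$-fold extended cobar construction, quasi-isomorphic to the algebra of chains on $\Omega^n|X|$.
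\end{abstract}

\maketitle

\section{Introduction}

Adams' cobar construction \cite{Adams} computes the loop space homology of a simply connected space from a tensor algebra with one generator for each simplex. H.-J. Baues \cite{Baues} realized it geometrically by a monoid made of cubes. M. Rivera and S. Saneblidze \cite{RS} removed the hypothesis of simple connectivity by inverting edges. For a connected pointed simplicial set $X$ they constructed a sequence $|\hO X|\to|\hP X|\to|X|$, in which the cells of the monoid $|\hO X|$ are indexed by necklaces of simplices, and they proved that it models the path fibration \cite[Theorem 1]{RS}. Its chains generalize the extended cobar construction of K. Hess and A. Tonks \cite{HT}. Comparisons with the rigidification functor and the Kan loop groupoid are given in \cite{RZ,MRZ}. All these results concern a single looping.

The problem of iterating the construction goes back to Adams. It has several algebraic solutions, under connectivity or completeness hypotheses \cite{Smith,KS1,Smirnov,RuS,Fresse1,Fresse2}. On the geometric side there are R. J. Milgram's models for iterated suspensions \cite{Milgram} and the permutahedral models of double loop spaces \cite{Baues,CM,KS2}; see \cite{San} for necklaces in non-simply connected cubical sets. The passage from simplices to cubes to permutahedra does not repeat itself: the cellular strings of a permutahedron form a sphere only up to homotopy \cite{BKS}, and the permutahedral diagonal is not coassociative \cite{SU,KS2}. One can triangulate and start again, at the price of many additional cells. For an individual simply connected complex one can also use the models of Adams and Hilton, H. Toda and S. Husseini \cite{AH,Toda,Husseini}. These have one generator for each cell, but they rest on choices made separately for each space and are not functors.

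In this article we carry out the iteration functorially, for every $n$ and every pointed simplicial set. Theorem \ref{main} gives models
\[
\hO^nX\longrightarrow\hP^nX\longrightarrow\hO^{n-1}X
\]
of the successive path fibrations, the first of which is the model of \cite{RS}. The cells of each monoid are exactly the necklaces of cells of the preceding one. Passing to chains, we obtain a functorial iterated cobar construction with no connectivity hypothesis (Theorem \ref{chains}). We also show that at each step \emph{every} natural differential with the expected linear part, and the expected values on $2$-cells, is realized geometrically (Theorem \ref{recognition}).

The proof combines the inductive scheme of Adams and Hilton, in the geometric form of \cite{Toda,Husseini,CM}, with the method of acyclic models \cite{EM}. Two observations allow these to be iterated. First, simplices modulo degenerate ones form a functor which is projective in a homotopical sense. Second, necklaces inherit this property once they are regarded as functors on a suitable category of lists, although edges have been strictly inverted.

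In Theorem \ref{main} the filtrations are skeletal up to homotopy. We get actual CW monoids if degenerate simplices are counted as cells, or if we restrict to maps which preserve non-degenerate simplices (Theorem \ref{strict}). We do not know whether, for $n\geq3$, one can have actual CW complexes without either concession. Our attaching maps come from a lifting argument, and we do not construct a family of polytopes.

\section{Projective functors and cellular functors}

Spaces are compactly generated and weak Hausdorff. The interval $I$ is based at $1$, and $CA=A\wedge I$ and $\Sigma A=CA/A$ are the reduced cone and suspension. The disc $\bD^k$ is based at a point of its boundary $\bS^{k-1}$. Paths and arrows of groupoids are composed from left to right.

For a category $\cD$, a \emph{$\cD$-space} is a functor from $\cD$ to pointed spaces. Maps and homotopies of $\cD$-spaces are natural and pointed, and $[A,Z]$ is the set of homotopy classes. Weak equivalences and contractibility are understood objectwise, and $A\sim B$ denotes a zigzag of weak equivalences. Put $h^T=\Hom(T,-)_+$. A \emph{free complex} is a $\cD$-space obtained from the point by attaching, for $j=0,1,\dots$ in turn, a set of cells $h^T\wedge\bD^j_+$ along $h^T\wedge\bS^{j-1}_+$. Its values are pointed CW complexes. A map $h^T\wedge\bD^j_+\to Z$ is a map $\bD^j\to Z(T)$, so the usual cell by cell argument gives \emph{Whitehead's lemma}: if $A$ is a free complex, then $[A,-]$ sends weak equivalences to bijections (compare \cite{DL}).

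\begin{definition}
A functor $N$ from $\cD$ to pointed sets is \emph{projective} if there is a weak equivalence $Q\to N$ from a free complex such that $\Sigma Q$ is a homotopy retract of a wedge $\bigvee_i\Sigma h^{T_i}$. We call $Q$ a \emph{resolution} and the $T_i$ the \emph{models} of $N$. We call $N$ \emph{free} if it is a wedge of functors $h^T$. In this case we take $Q=N$.
\end{definition}

\begin{proposition}\label{models}
Let $Q$ be a resolution of a projective functor, let $k\geq1$, and put $A=\Sigma^kQ$.

(i) If $Z\to Z'$ is surjective on $\pi_k$ at every model, then $[A,Z]\to[A,Z']$ is surjective.

(ii) If $Z$ is $(k-1)$-connected at every model, then the map from $[A,Z]$ to the set of natural homomorphisms $H_kA\to H_kZ$ is surjective. It is bijective if $k\geq2$.
\end{proposition}

\begin{proof}
Each map is a retract of the corresponding map for $\bigvee_i\Sigma^kh^{T_i}$. By the Yoneda lemma the latter is the product of the maps $\pi_kZ(T_i)\to\pi_kZ'(T_i)$ in case (i), and of the Hurewicz maps $\pi_kZ(T_i)\to H_kZ(T_i)$ in case (ii).
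\end{proof}

Given a functor $V:\cC\to Set$, let $\cC_*$ be the category of pairs $(X,v)$ with $v\in V(X)$.

\begin{definition}
A \emph{cellular functor} on $\cC$ is a functor $Y$ to spaces with a natural filtration $Y=\operatorname{colim}_kY_k$, where $Y_0=V$ is discrete, and with the following data for each $k\geq1$:
\begin{itemize}
\item[(a)] a projective functor $N_k$ on $\cC_*$;
\item[(b)] $\cC_*$-spaces $B_k\subset D_k$ whose values are pointed CW pairs, with $D_k$ contractible, and a zigzag $B_k\sim\Sigma^{k-1}N_k$;
\item[(c)] a natural pushout square, in which the base point of $B_k(X,v)$ goes to $v$,
\begin{equation}\label{attach}
\begin{CD}
\coprod_{v}B_k(X,v)@>>>Y_{k-1}(X)\\
@VVV @VVV\\
\coprod_{v}D_k(X,v)@>>>Y_k(X).
\end{CD}
\end{equation}
\end{itemize}
It is \emph{strict} if every $N_k$ is free and $(D_k,B_k)=N_k\wedge(\bD^k,\bS^{k-1})$.
\end{definition}

The elements of $V(X)$ are the \emph{vertices} or $0$-cells, and the elements of $N_k(X,v)$ other than the base point are the \emph{$k$-cells based at $v$}. We often omit $X$ from the notation.

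For a fixed $X$ the pairs in (b) are homotopy equivalent to wedges of copies of $(\bD^k,\bS^{k-1})$. By the gluing lemma there is therefore a CW complex with exactly these cells, and a map from it to $Y(X)$ which restricts to a homotopy equivalence from the $k$-skeleton to $Y_k(X)$ for every $k$. In particular $(Y,Y_k)$ is $k$-connected, and $H_*(Y_k,Y_{k-1})$ is concentrated in degree $k$, where it is naturally the free abelian group $C_kY$ on the $k$-cells. If $Y$ is strict, then $Y(X)$ is itself a CW complex, and morphisms of $\cC$ carry open cells homeomorphically onto open cells.

Call a simplicial map \emph{non-degenerate} if it sends non-degenerate simplices to non-degenerate simplices. Inclusions and coverings are examples. Let $\|X\|\simeq|X|$ denote the realization of $X$ formed with the face maps only.

\begin{proposition}\label{start}
(i) The functor $|X|$ on simplicial sets, with its skeletal filtration, is cellular. Its cells are the non-degenerate simplices, based at their first vertices, and its models are standard simplices.

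(ii) The functor $\|X\|$ is a strict cellular functor. So is $|X|$ on the category of simplicial sets and non-degenerate maps.
\end{proposition}

\begin{proof}
(i) Let $X_k(v)$ be the set of $k$-simplices with first vertex $v$, let $X_k^{\deg}(v)$ be the subset of degenerate ones, and put $N_k=X_k(v)/X_k^{\deg}(v)$. With $|\Delta^k|$ based at its first vertex, put
\[
D_k=X_k(v)_+\wedge|\Delta^k|,\qquad
B_k=X_k(v)_+\wedge|\partial\Delta^k|\ \cup\ X_k^{\deg}(v)_+\wedge|\Delta^k|.
\]
Then (c) holds. Collapsing the second term of the union, which is contractible, gives (b).

It remains to resolve $N_k$. For $0\leq j\leq k$ let $Q_{k,j}\subset X_k(v)_+\wedge I^{\wedge j}$ consist of the base point and the points $(x,t_0,\dots,t_{j-1})$ such that $t_i=0$ unless $x\in\operatorname{im}s_i$. The wedge summand of $Q_{k,k}$ indexed by $x$ is $\bS^0$ if $x$ is non-degenerate, and is contractible otherwise. Hence the projection $Q_{k,k}\to N_k$ is a weak equivalence.

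For $i<j<k$ we have $s_js_i=s_is_{j-1}$, $\partial_{j+1}s_i=s_i\partial_j$ and $\partial_{j+1}s_j=1$. Also $s_j$ and $\partial_{j+1}$ preserve first vertices. It follows that $s_jy\in\operatorname{im}s_i$ if and only if $y\in\operatorname{im}s_i$, that $s_j$ induces a cellular map
\[
s:Q_{k-1,j}\to Q_{k,j}
\]
with mapping cone $Q_{k,j+1}$, and that $\partial_{j+1}$ induces a left inverse of $s$. Since $Q_{k,0}=h^{(\Delta^k,0)}$, all the $Q_{k,j}$ are free complexes. In the cofibre sequence of $s$, the map $\delta:Q_{k,j+1}\to\Sigma Q_{k-1,j}$ is null-homotopic, because $\Sigma s\circ\delta$ is null-homotopic and $\Sigma s$ has a left inverse. The mapping cone of $\delta$ is homotopy equivalent to $\Sigma Q_{k,j}$, so
\[
\Sigma Q_{k,j}\simeq\Sigma Q_{k-1,j}\vee\Sigma Q_{k,j+1}.
\]
All these homotopies are given by natural formulas. By induction $\Sigma Q_{k,k}$ is a homotopy retract of $\Sigma h^{(\Delta^k,0)}$.

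(ii) For $\|X\|$ take $N_k=h^{(\Delta^k,0)}$. For the second claim we must show that, on non-degenerate maps, the non-degenerate $k$-simplices form a disjoint union of representable functors. Given $\sigma:\Delta^k\to X$, let $\rho(\sigma)$ be the set of pairs $(\theta,i)$, with $\theta$ a simplex of $\Delta^k$, such that $\sigma(\theta)\in\operatorname{im}s_i$. By uniqueness of the Eilenberg--Zilber decomposition, non-degenerate maps preserve $\rho(\sigma)$. For each set $\rho$ that occurs, let $T_\rho$ be the quotient of $\Delta^k$ by the relations $\theta=s_i\partial_i\theta$ for $(\theta,i)\in\rho$. If $\rho(\sigma)=\rho$, then $\sigma$ factors through a map $T_\rho\to X$, which is non-degenerate by the definition of $T_\rho$. Thus $T_\rho$ represents the simplices with $\rho(\sigma)=\rho$. Finally, $\rho(\sigma)$ determines whether $\sigma$ is degenerate.
\end{proof}

\section{Necklace models for the iterated loop spaces and path spaces}

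Fix a cellular functor $Y$ on $\cC$. The space $Y_1$ is a CW complex, homotopy equivalent relative to $V$ to a graph. Its fundamental groupoid $G$ on the set of objects $V$ is free on the $1$-cells, so its arrows are reduced edge paths. Let $U(y)$ be the universal cover of the component of $y$ in $Y_1$, viewed as the space of classes of paths ending at $y$. It is contractible, and $G$ acts on $U$ on the right. Let $\xi:U(y)\to Y_1$ be the initial point map.

A \emph{frame} of length $r\geq0$ from $x$ to $y$ is a sequence $(g_0,v_1,g_1,\dots,v_r,g_r)$ of vertices $v_j$, called \emph{marks}, and arrows $g_j\in G(v_j,v_{j+1})$, where $v_0=x$ and $v_{r+1}=y$. A \emph{necklace} from $x$ to $y$ is a word
\begin{equation}\label{necklace}
g_0\,\bar c_1\,g_1\cdots\bar c_r\,g_r
\end{equation}
given by such a frame and cells $c_j$ of dimension at least $2$ based at $v_j$. The $\bar c_j$ are its \emph{beads}, and its dimension is $\sum_j(\dim c_j-1)$.

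\subsection{The topological category $M$}

Suppose given, for each $d\geq2$, $\cC_*$-spaces $K_d^+,K_d^-\subset K_d$ whose values are a pointed CW complex and two subcomplexes, all three contractible. Put
\[
A_d=K_d^+\cap K_d^-,\qquad\partial K_d=K_d^+\cup K_d^-,
\]
and suppose given a zigzag $A_d\sim\Sigma^{d-2}N_d$. The picture is a wedge of $d$-discs whose boundaries are divided into hemispheres.

Let $W_k(x,y)$ be the disjoint union of the spaces
\begin{equation}\label{Pi}
\Pi=K^+_{d_1}(v_1)\times\dots\times K^+_{d_r}(v_r)
\end{equation}
over all frames from $x$ to $y$ and all $d_j\geq2$ with $\sum(d_j-1)=k$. We write its points as words $g_0z_1g_1\cdots z_rg_r$ and call $k$ their \emph{weight}. Let $\partial\Pi$ and $\partial W_k$ consist of the words with some $z_j\in A_{d_j}$. Words are multiplied by concatenation.

We define spaces $M_k(x,y)$, quotient maps $q:W_{\leq k}=W_0\sqcup\dots\sqcup W_k\to M_k$, and products $M_i\times M_j\to M_k$ for $i+j\leq k$ which make $q$ multiplicative. Put $M_0=W_0=G$. The step from $k-1$ to $k$ uses maps of $\cC_*$-spaces
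\[
\alpha_d:A_d(v)\to M_{d-2}(v,v),\qquad 2\leq d\leq k+1,
\]
where the target is based at $1_v$. We attach $W_k$ to $M_{k-1}$ along $\partial W_k$ by
\[
wzw'\mapsto q(w)\,\alpha_d(z)\,q(w'),\qquad z\in A_d.
\]
This is well defined: if a word $wzw'z'w''$ has two such letters, both choices give $q(w)\alpha(z)q(w')\alpha(z')q(w'')$. By induction, the resulting space $M_k$ is the quotient of $W_{\leq k}$ by the equivalence relation generated by $wzw'\approx wuw'$, where $z\in A_d$, $u\in W_{\leq d-2}$ and $q(u)=\alpha_d(z)$. Concatenation preserves these relations, and products of quotient maps are quotient maps. So the products descend to $M_k$. The colimit $M$ is a filtered topological category with object set $V$, functorial in $X$.

\subsection{The path object $E$}

We next build spaces $E(y)$ with a right action of $M$ and an invariant map $\xi:E(y)\to Y$. Start with
\[
E^{(1)}(y)=\Big(\coprod_xU(x)\times M(x,y)\Big)\Big/\big((ug,m)=(u,gm)\big).
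\]
This is a fibre bundle over $Y_1$, and $\iota(m)=(1_x,m)$ identifies $M(x,y)$ with its fibre over $x$. For $d\geq2$ obtain $E^{(d)}(y)$ from $E^{(d-1)}(y)$ by attaching $\coprod_vK_d(v)\times M(v,y)$ along $\coprod_v\partial K_d(v)\times M(v,y)$ by
\[
(z,m)\mapsto
\begin{cases}
\iota(q(z)m),&z\in K_d^+,\\
\beta_d(z)\,m,&z\in K_d^-,
\end{cases}
\]
and put $\xi(z,m)=\kappa_d(z)$. Here $\beta_d$ and $\kappa_d$ are maps specified below. Let $E=\operatorname{colim}_dE^{(d)}$. Let $E_k\subset E^{(k+1)}$ be the subspace obtained by using $M_k$ in place of $M$ in $E^{(1)}$, and $M_{k-d+1}$ at the stages $2\leq d\leq k+1$. Then $E_0=U$, $E_i\cdot M_j\subset E_{i+j}$ and $E=\operatorname{colim}_kE_k$.

The maps required are maps of $\cC_*$-spaces
\[
\beta_d:K_d^-(v)\to E_{d-2}(v),\qquad\kappa_d:K_d(v)\to Y_d,
\]
with targets based at $\iota(1_v)$ and $v$, such that
\[
\beta_d|A_d=\iota\alpha_d,\qquad\kappa_d|K_d^-=\xi\beta_d,\qquad\kappa_d(K_d^+(v))=v.
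\]
There is no circularity, since $M_{d-2}$, $E_{d-2}$ and $\xi|E_{d-2}$ involve only the data of index less than $d$.

\begin{definition}
A system $(K_d,K_d^\pm,\alpha_d,\beta_d,\kappa_d)_{d\geq2}$ as above is a \emph{presentation} of $Y$ if for every $d$ and $X$ the square
\begin{equation}\label{pres}
\begin{CD}
\coprod_v\partial K_d(v)@>>>Y_{d-1}\\
@VVV @VVV\\
\coprod_vK_d(v)@>{\kappa_d}>>Y_d
\end{CD}
\end{equation}
is a homotopy pushout. It is \emph{strict} if $Y$ is strict and $(K_d^+,A_d)=N_d\wedge(\bD^{d-1},\bS^{d-2})$ for all $d$.
\end{definition}

We use the cube theorem of Puppe and Mather \cite{Puppe,Mather}: if the top and bottom faces of a commutative cube of spaces are homotopy pushouts, and the two vertical faces through the initial vertex are homotopy pullbacks, then the other two vertical faces are homotopy pullbacks.

\begin{proposition}\label{fibration}
For any presentation and any vertices $x,y$,

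(i) the spaces $E_k(y)$ and $E(y)$ are contractible, and

(ii) $\iota$ induces a weak equivalence from $M(x,y)$ to the homotopy fibre of $\xi:E(y)\to Y$ over $x$.
\end{proposition}

\begin{proof}
(i) Since $E_0=U$, it suffices to show that $E_{k-1}\subset E_k$ is a cofibration and a homotopy equivalence for $k\geq1$. Consider the summands \eqref{Pi} of $W_k(-,y)$ for which $g_0$ is an identity. Write each as $K_d^+(v)\times\Pi$, where $\Pi$ is a summand of $W_{k-d+1}(v,y)$. By construction, $E_k$ is obtained from $E_{k-1}$ by attaching, for each of them,
\[
U(v)\times K_d^+\times\Pi\quad\text{along}\quad U(v)\times\partial(K_d^+\times\Pi),
\]
and then $K_d\times\Pi$ along $\partial K_d\times\Pi\cup K_d\times\partial\Pi$. The second attaching map identifies $K_d^+\times\Pi$ with $\{1_v\}\times K_d^+\times\Pi$, and it sends $K_d^-\times\Pi\cup K_d\times\partial\Pi$ into $E_{k-1}$. We may therefore reverse the order. First attach
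\[
K_d\times\Pi\quad\text{along}\quad K_d^-\times\Pi\ \cup\ K_d\times\partial\Pi,
\]
and then
\[
U(v)\times K_d^+\times\Pi\quad\text{along}\quad\{1_v\}\times K_d^+\times\Pi\ \cup\ U(v)\times\partial(K_d^+\times\Pi).
\]
Both are attachments along subcomplexes which are deformation retracts, because $K_d^-\subset K_d$ and $\{1_v\}\subset U(v)$ are deformation retracts.

(ii) We prove the claim for $E^{(d)}\to Y_d$ by induction on $d$. For $d=1$ this map is a fibre bundle. For $d\geq2$, map the pushout square defining $E^{(d)}$ to \eqref{pres}. The vertical face over $\coprod\partial K_d\to\coprod K_d$ consists of product projections, so it is a homotopy pullback. The face over $\coprod\partial K_d\to Y_{d-1}$ is one too. Indeed, each $\partial K_d(v)$ is path connected, and the map of homotopy fibres over its base point is induced by $\iota$, so it is a weak equivalence by induction. By the cube theorem, the face over $Y_{d-1}\to Y_d$ is a homotopy pullback, which gives the claim for $d$. It passes to the colimit because compact subsets lie in finite stages.
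\end{proof}

\subsection{The category of lists}

To repeat the construction we must exhibit $M$ as a cellular functor. We do so on a new category, in which the edge paths $g_j$ are part of the morphisms.

An object of $\cC'$ is a finite, possibly empty, list $\mathbf X=((X_i,x_i,y_i))_{1\leq i\leq p}$ with $X_i\in\cC$ and $x_i,y_i\in V(X_i)$. A morphism from $\mathbf X$ to a one-term list $(X,x,y)$ consists of morphisms $f_i:X_i\to X$ and arrows
\[
g_0:x\to f_1x_1,\qquad g_i:f_iy_i\to f_{i+1}x_{i+1}\ \ (0<i<p),\qquad g_p:f_py_p\to y
\]
of $G(X)$. For $p=0$ it is a single arrow $x\to y$. It acts by
\begin{equation}\label{action}
(m_1,\dots,m_p)\mapsto g_0\,f_1(m_1)\,g_1\cdots f_p(m_p)\,g_p.
\end{equation}
A morphism to a list of length $l$ is a division of $\mathbf X$ into $l$ consecutive, possibly empty, blocks together with a morphism from each block to the corresponding term. Morphisms are composed by substituting the formal expressions \eqref{action} into one another. Thus
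\[
Y'(\mathbf X)=\prod_iM(X_i)(x_i,y_i),
\]
filtered by total weight, is a functor on $\cC'$. Its vertex set is $\prod_iG(X_i)(x_i,y_i)$.

\begin{proposition}\label{closure}
For any presentation of $Y$, the functor $Y'$ is cellular, and its cells are the tuples of necklaces from $x_i$ to $y_i$. Its models are the lists $((T_j,t_j,t_j))_j$, pointed by the identity arrows, where the $(T_j,t_j)$ are models of $Y$. If the presentation is strict, then $Y'$ is strict.
\end{proposition}

\begin{proof}
By a frame of length $r$ in $\mathbf X$ we mean a tuple of frames from $x_i$ to $y_i$ with $r$ marks in all. The marks, read in order, define objects $u_1,\dots,u_r$ of $\cC_*$. Multiplying the arrows within each term gives a vertex of $Y'(\mathbf X)$, the \emph{product} of the frame. A morphism of $\cC'$ sends frames to frames of the same length, compatibly with products, and it induces morphisms on the $u_j$. So $\cC_*$-spaces $Z_1,\dots,Z_r$ define a $\cC'_*$-space
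\[
(Z_1\boxtimes\dots\boxtimes Z_r)(\mathbf X,\mathbf g)=\bigvee Z_1(u_1)\wedge\dots\wedge Z_r(u_r),
\]
where the wedge runs over the frames of length $r$ with product $\mathbf g$. By the definition of $\cC'$,
\begin{equation}\label{yoneda}
h^{(T_1,t_1)}\boxtimes\dots\boxtimes h^{(T_r,t_r)}=h^{\mathbf T},
\end{equation}
where $\mathbf T$ is the pointed list in the statement. For $k\geq1$ put
\[
N_k'=\bigvee N_{d_1}\boxtimes\dots\boxtimes N_{d_r},
\]
the wedge being over the sequences with $d_j\geq2$ and $\sum(d_j-1)=k$. Its elements other than the base point are the tuples of necklaces of total dimension $k$.

In each variable, $\boxtimes$ commutes with colimits and with smash products by pointed spaces. Let $Q_d$ resolve $N_d$. By \eqref{yoneda}, $Q_{d_1}\boxtimes\dots\boxtimes Q_{d_r}$ is a free complex, and it maps to $N_{d_1}\boxtimes\dots\boxtimes N_{d_r}$ by a weak equivalence. Moving the suspension coordinate to each factor in turn shows that its suspension is a homotopy retract of a wedge of suspensions of functors \eqref{yoneda}. Hence $N_k'$ is projective, and it is free if the $N_d$ are.

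The space $Y_k'$ is obtained from $Y'_{k-1}$ by attaching one pair $(\Pi,\partial\Pi)$, with $\Pi=\prod_jK^+_{d_j}(u_j)$, for each sequence $(d_j)$ and each frame. The base point of $\Pi$ goes to the product of the frame. Let $(D_k',B_k')(\mathbf X,\mathbf g)$ be the wedge of those pairs whose frame has product $\mathbf g$. Then (c) holds and $D_k'$ is contractible.

It remains to identify $B_k'$. By Whitehead's lemma there is a weak equivalence $\Sigma^{d-2}Q_d\to A_d$, and it extends to a map from the cone to $K_d^+$. So, up to natural weak equivalence, we may replace $(K_d^+,A_d)$ by $Q_d\wedge(\bD^{d-1},\bS^{d-2})$. The points of $\Pi$ with some coordinate at the base point form a contractible subcomplex of $\partial\Pi$. Collapsing it turns $\partial\Pi$ into
\[
Q_{d_1}(u_1)\wedge\dots\wedge Q_{d_r}(u_r)\wedge S,
\]
where $S\simeq\bS^{k-1}$ is the corresponding quotient of the boundary of $\prod_j\bD^{d_j-1}$. These maps are natural in the $u_j$. Taking wedges gives $B_k'\sim\Sigma^{k-1}N_k'$.

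In the strict case, $\Pi$ is obtained from $\partial\Pi$ by attaching a copy of $\prod_j\bD^{d_j-1}$ for each choice of beads. Fix a pointed homeomorphism of this product with $\bD^k$ for each sequence $(d_j)$. We may then take $(D_k',B_k')=N_k'\wedge(\bD^k,\bS^{k-1})$.
\end{proof}

\subsection{The construction of $\hO^nX$ and $\hP^nX$}

\begin{proposition}\label{lift}
Every cellular functor has a presentation, and every strict cellular functor has a strict presentation.
\end{proposition}

\begin{proof}
Let $d\geq2$ and suppose that the data of index less than $d$ have been chosen. Completed by one-point spaces in the higher indices, they form a presentation of the cellular functor $Y_{d-1}$. Denote its category and path object by $\widetilde M$ and $\widetilde E$. They contain $M_{d-2}$ and $E_{d-2}$ as the stages of weight $d-2$.

Let $Q_d$ resolve $N_d$ and put $A=\Sigma^{d-2}Q_d$. By Whitehead's lemma the zigzag in (b) is represented by a weak equivalence $\Sigma A\to B_d$, which extends to $C\Sigma A\to D_d$. From \eqref{attach} we get a map of pairs
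\[
(\Phi,\phi):(C\Sigma A,\Sigma A)\to(Y_d,Y_{d-1})
\]
whose sum over all $v$ is a homotopy pushout square.

Let $P(v)$ be the space of pairs $(m,\gamma)$, where $m\in M_{d-2}(v,v)$ and $\gamma:I\to E_{d-2}(v)$ is a path from $\iota(m)$ to $\iota(1_v)$. Define $\widetilde P$ in the same way from $\widetilde M$ and $\widetilde E$. By Proposition \ref{fibration}, the maps
\[
P\to M_{d-2}(v,v),\qquad\widetilde P\to\widetilde M(v,v),\qquad\widetilde P\to\Omega(Y_{d-1},v)
\]
are weak equivalences, the last being $(m,\gamma)\mapsto\xi\gamma$. By Proposition \ref{closure} the pair $(\widetilde M(v,v),M_{d-2}(v,v))$ is $(d-2)$-connected. Hence
\begin{equation}\label{P}
P\to\Omega(Y_{d-1},v)
\end{equation}
is surjective on $\pi_{d-2}$. If $d=2$, then $P=\widetilde P$ and \eqref{P} is a weak equivalence. So the adjoint of $\phi$ lifts up to homotopy to a map $A\to P$, by Proposition \ref{models}(i) if $d\geq3$ and by Whitehead's lemma if $d=2$. Such a lift is a pair of maps
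\begin{equation}\label{pair}
\alpha:A\to M_{d-2}(v,v),\qquad\beta:CA\to E_{d-2}(v),\qquad\beta|A=\iota\alpha,
\end{equation}
such that $\xi\beta:\Sigma A\to Y_{d-1}$ is homotopic to $\phi$. Extend this homotopy over $C\Sigma A$ by the usual natural formula. This deforms $\Phi$, through maps of pairs, to a map $\Phi'$ which extends $\xi\beta$.

Let $K_d^\pm$ be two copies of $CA$ glued along $A_d=A$, and let $K_d$ be the cone on their union $\partial K_d$. Put $\alpha_d=\alpha$ and $\beta_d=\beta$. Let $\kappa_d$ be the cone on the collapse $\partial K_d\to\partial K_d/K_d^+=\Sigma A$, followed by $\Phi'$. The collapse is a weak equivalence, so \eqref{pres} is a homotopy pushout. If $Y$ is strict, then $Q_d=N_d$ and the presentation is strict.
\end{proof}

We can now iterate. From here on $\Omega Z$ is the Moore loop space of a pointed space $Z$, and $\pi:PZ\to Z$ is the initial point map on Moore paths ending at the base point.

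\begin{theorem}\label{main}
For a pointed simplicial set $X$ put $\hO^0X=|X|$, with its usual cells. For each $n\geq1$ there are a filtered topological monoid $\hO^nX$, a contractible right $\hO^nX$-space $\hP^nX$, and maps
\[
\hO^nX\overset{\iota}{\longrightarrow}\hP^nX\overset{\xi}{\longrightarrow}\hO^{n-1}X,
\]
functorial for all pointed simplicial maps, with the following properties.

(i) For $n=1$ this is the sequence $|\hO X|\to|\hP X|\to|X|$ of \cite{RS}.

(ii) The filtered space $\hO^nX$ is a value of a cellular functor, at an object depending functorially on $X$. Its cells are the necklaces \eqref{necklace} of cells of $\hO^{n-1}X$ from the base point to itself. In particular, its filtration is stagewise homotopy equivalent to the skeletal filtration of a CW complex with exactly these cells.

(iii) There is a commutative diagram
\[
\begin{CD}
\hO^nX@>{\iota}>>\hP^nX@>{\xi}>>\hO^{n-1}X\\
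@V{\omega}VV @V{p}VV @|\\
\Omega\hO^{n-1}X@>>>P\hO^{n-1}X@>{\pi}>>\hO^{n-1}X
\end{CD}
\]
in which $\omega$ is a homotopy equivalence, represented by a natural zigzag of weak equivalences of topological monoids.

Consequently, $\hO^nX$ and $\Omega^n|X|$ are naturally weakly equivalent as topological monoids.
\end{theorem}

\begin{proof}
Let $Y^{[0]}$ be the cellular functor $|X|$ on the category $\cC^{[0]}$ of simplicial sets. Given a cellular functor $Y^{[n]}$ on $\cC^{[n]}$, choose a presentation by Proposition \ref{lift} and put $Y^{[n+1]}=(Y^{[n]})'$ and $\cC^{[n+1]}=(\cC^{[n]})'$. This functor is cellular by Proposition \ref{closure}. Let $J:\cC^{[n]}_*\to\cC^{[n+1]}_*$ send $(Z,v)$ to the one-term list $(Z,v,v)$, pointed by $1_v$. Write $J^{n-1}(X,x_0)=(Z,v)$ and define
\[
\hO^nX=M(Z)(v,v)=Y^{[n]}(J^n(X,x_0)),\qquad\hP^nX=E(Z)(v),
\]
where $M$ and $E$ belong to the presentation of $Y^{[n-1]}$. Proposition \ref{closure} gives (ii), and $\hP^nX$ is contractible by Proposition \ref{fibration}.

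For (iii), let $R$ be the space of pairs $(m,\gamma)$, where $m\in\hO^nX$ and $\gamma$ is a Moore path in $\hP^nX$ from $\iota(m)$ to $\iota(1)$. It is a monoid under
\[
(m,\gamma)(m',\gamma')=\big(mm',(\gamma\cdot m')*\gamma'\big).
\]
Since $\xi$ is invariant under the action, the maps
\[
\hO^nX\longleftarrow R\longrightarrow\Omega\hO^{n-1}X
\]
which send $(m,\gamma)$ to $m$ and to $\xi\gamma$ are natural homomorphisms. Both are weak equivalences by Proposition \ref{fibration}. A contraction of $\hP^nX$ assigns to each point $e$ a path $\gamma_e$ from $e$ to $\iota(1)$. Put $p(e)=\xi\gamma_e$ and $\omega=p\iota$. The diagram commutes, and $\omega$ is the section $m\mapsto(m,\gamma_{\iota(m)})$ of the left map followed by the right map. Its source and target have the homotopy type of CW complexes, the latter by \cite{Milnor}, so $\omega$ is a homotopy equivalence. The last assertion of the theorem follows by induction, applying $\Omega$ to the zigzag for $n-1$.

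To obtain (i), we use a particular presentation of $Y^{[0]}$, read off from \cite[\S3.5]{RS}. There a $d$-simplex $\sigma$ labels a $d$-cube of the path object. Give it coordinates $(t_0,\dots,t_{d-1})$, with $t_d=1$, so that the face $t_i=0$ omits the vertex $i$, the face $t_i=1$ breaks $\sigma$ at $i$, and degeneracies take the maximum of two adjacent coordinates. The face $t_0=1$ is the bead $\bar\sigma$. We realize the projection $\psi:I^d\to|\Delta^d|$ by requiring that the barycentric coordinates $0,\dots,j$ of $\psi(t)$ add up to $\max(t_0,\dots,t_j)$. This formula is compatible with faces and degeneracies. It maps boundary to boundary and is a homeomorphism over the interior of $|\Delta^d|$, so it is a homotopy equivalence of pairs.

For $d\geq2$ put $K_d=X_d(v)_+\wedge I^d$, with $I^d$ based at $(1,0,\dots,0)$. Let $K_d^+$ consist of the faces $t_0=1$. Let $K_d^-$ consist of all the other faces together with the whole cubes of the degenerate simplices. Collapsing the degenerate part gives $A_d\sim\Sigma^{d-2}N_d$. Put $\kappa_d(\sigma,t)=\sigma(\psi(t))$. Then $\psi$ maps $(K_d,\partial K_d)$ by a weak equivalence to the pair $(D_d,B_d)$ of Proposition \ref{start}, so \eqref{pres} is a homotopy pushout.

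Multiply the characteristic map of the cube of $\sigma$ on the right by the inverse of the edge joining the first vertex of $\sigma$ to its last. The result is pointed, and we let $\alpha_d$ and $\beta_d$ be its restrictions. They take values in weight at most $d-2$. Indeed, omitting a vertex or degenerating gives the cube of a $(d-1)$-simplex, and breaking at $0<i<d$ gives weight $(i-1)+(d-i-1)$. We have changed each generator only by an invertible edge, so $M$ and $E$ have the same cells and attaching maps as the spaces of \cite{RS}.
\end{proof}

\begin{theorem}\label{strict}
Consider either

(a) all pointed simplicial maps, with $\hO^0X=\|X\|$, or

(b) the non-degenerate pointed simplicial maps, with $\hO^0X=|X|$.

\noindent In each case there are functors $\hO^n$ and $\hP^n$ as in Theorem \ref{main}, satisfying (ii) and (iii), such that $\hO^nX$ is a CW complex filtered by its skeleta, with one cell for each necklace. Induced maps carry open cells homeomorphically onto open cells, and multiplication does the same for products of open cells. In case (b), property (i) holds as well.
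\end{theorem}

\begin{proof}
Repeat the preceding proof, starting from Proposition \ref{start}(ii) and using the strict cases of Propositions \ref{closure} and \ref{lift}. In case (b), the cubical presentation becomes strict when the cubes of degenerate simplices are discarded.
\end{proof}

\begin{example}
Let $X$ have one vertex, no non-degenerate simplices of dimensions $1,\dots,n$, and finitely many in each higher dimension. For $j\leq n$ let $f_j(t)$ be the series counting the cells of positive dimension of $\hO^jX$ in Theorem \ref{main}. There are no edges at the levels $j<n$, so $1+f_{j+1}=(1-f_j/t)^{-1}$. Hence
\[
f_n=\frac{f_0}{t^n-(1+t+\dots+t^{n-1})f_0}.
\]
For $X=\Delta^m/\partial\Delta^m$ with $m>n$ this is $\sum_{r\geq1}t^{r(m-n)}(1+t+\dots+t^{n-1})^{r-1}$.
\end{example}

\begin{remark}
The zigzag in Theorem \ref{main}(iii) cannot in general be replaced by a strict homomorphism $\omega$, even for $n=1$. The vertices of $|\hO X|$ are invertible, while the only invertible Moore loop is the unit. A strict homomorphism is therefore trivial on $\pi_0$.
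\end{remark}

\begin{remark}
A CW complex whose attaching maps send base points to vertices is a strict cellular functor on the category with one morphism. In this case the construction is that of Toda and Husseini, with edges allowed. However, no functor on pointed CW complexes and \emph{all} cellular maps has the cells of Theorem \ref{main}(ii) and the zigzag of (iii), even for $n=1$.

To see this, let a non-trivial finite cyclic group $\Gamma$ rotate $\bS^2=e^0\cup e^2$ about its base point. The filtration stage $F$ of index one would be a pointed $\Gamma$-space, homotopy equivalent to a circle generating $\pi_1\Omega\bS^2$. By adjunction, $\Sigma F$ and $\bS^2$ would be connected by pointed equivariant maps which are weak equivalences. Then $E\Gamma_+\wedge_\Gamma\bS^2$ would be weakly equivalent to a suspension. But it is the Thom space of a complex line bundle with $c_1\neq0$, so the square of its Thom class is not zero.
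\end{remark}

\section{Algebraic models for the iterated loop spaces}

\subsection{The iterated hat-cobar construction}

Let $\Bbbk$ be a commutative ring. For the monoids of Theorem \ref{main}, define the \emph{$n$-fold hat-cobar construction} to be the complex of cellular chains
\[
\widehat\Omega^nC_*(X)=C_*(\hO^nX)\otimes\Bbbk.
\]
For $n=1$ it is the normalized hat-cobar construction of \cite{RS}.

\begin{theorem}\label{chains}
For every $n\geq1$, $\widehat\Omega^nC_*$ is a functor from pointed simplicial sets to dg algebras, naturally quasi-isomorphic to the dg algebra of singular chains on $\Omega^n|X|$. The necklaces of Theorem \ref{main}(ii) form a basis, the product is concatenation, and simplicial maps act letter by letter. If $X$ is $n$-reduced, the underlying algebra is obtained from the normalized chains of $X$ by applying $n$ times the operation $C\mapsto T(s^{-1}C_{>0})$.
\end{theorem}

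\begin{proof}
Write $M=\hO^nX$. We have $H_k(M_k,M_{k-1})=H_k(W_k,\partial W_k)$, and $H_*(K_d^+,A_d)$ is naturally the free module on the pointed set $N_d$, placed in degree $d-1$. The K\"unneth theorem gives the basis, the product and the action of maps. If $X$ is $n$-reduced, then by induction there are no edges at the levels below $n$, so the necklaces are words in the beads alone.

Let $S_*$ denote singular chains with coefficients in $\Bbbk$, and put
\[
L_k=\{z\in S_k(M_k)\mid\partial z\in S_{k-1}(M_{k-1})\}.
\]
Since $M_iM_j\subset M_{i+j}$, this is a dg subalgebra of $S_*(M)$. Taking relative homology classes gives natural maps of dg algebras
\[
S_*(M)\longleftarrow L\longrightarrow C_*(M)\otimes\Bbbk.
\]
By the definition of $L$, the group $H_k(L)$ is the image of $H_k(M_k)\to H_k(M_{k+1})$. As $H_*(M_j,M_{j-1})$ is concentrated in degree $j$, the usual argument for cellular homology shows that both maps are quasi-isomorphisms. Now apply $S_*$ to the zigzag of Theorem \ref{main}.
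\end{proof}

\subsection{The differentials}

We finish by determining which differentials can occur. Let $Y$ be a cellular functor which is contractible at each of its models. Every $Y^{[n]}$ in the proof of Theorem \ref{main} has this property: it is clear for $n=0$, and $Y'(\mathbf T)\simeq\prod_j\Omega Y(T_j)$ by Proposition \ref{fibration}.

Let $\cA$ be the graded $\mathbb Z$-linear category whose morphism groups have the necklaces of $Y$ as bases. It is a functor on $\cC$, and it underlies $C_*M$ for every presentation. For $k\geq1$ define $\lambda:\cA_k\to C_{k+1}Y$ by $\lambda(g_0\bar cg_1)=c$, and by zero on necklaces with several beads. For a $2$-cell $c$ based at $v$, let $b(c)\in G(v,v)$ be the class of its attaching loop. Call a derivation $\partial$ of $\cA$ of degree $-1$ \emph{admissible} if it is natural on $\cC$, satisfies $\partial^2=0$, and
\[
\partial\bar c=b(c)-1\quad(\dim c=2),\qquad\lambda(\partial\bar c)=-\partial c\quad(\dim c\geq3).
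\]

\begin{theorem}\label{recognition}
Let $Y$ be contractible at each of its models. With suitable orientations of the beads, the cellular differentials of the presentations constructed in Proposition \ref{lift} are exactly the admissible derivations. In particular admissible derivations exist, and for each of them $(\cA(v,v),\partial)$ is naturally quasi-isomorphic to the dg algebra $S_*(\Omega(Y,v))$.
\end{theorem}

\begin{proof}
Consider step $d$ of the proof of Proposition \ref{lift}. Let $a_c\in\widetilde H_{d-2}(A)$ be the generator given by a $d$-cell $c$, so that $\phi_*(\Sigma a_c)=\partial c$. For $d=2$ the map $\alpha$ sends the component of $c$ to $b(c)$, and we orient $\bar c$ so that $\partial\bar c=b(c)-1$.

Now let $d=k+2\geq3$ and write $M_k$ for $M_k(v,v)$. Since $H_*(E_k,E_{k-1})=0$, excision and the exact sequence of a triple give a homomorphism
\[
\tau:H_k(M_k,M_{k-1})\cong H_{k+1}(E_k,E_{k-1}\cup\iota M_k)\overset{\xi_*}{\longrightarrow}C_{k+1}Y.
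\]
Take a necklace whose first bead $\bar c_1$ comes from a cell of dimension $d_1$. By the proof of Proposition \ref{fibration}(i), it bounds modulo $E_{k-1}$ a chain with two parts. One lies in $U\times K_{d_1}^+\times\Pi$, hence over $Y_1$. The other is, up to sign, the product of the class of $c_1$ in $(K_{d_1},\partial K_{d_1})$ with the rest of the necklace, and it lies over $Y_{d_1}$. If there are several beads, then $d_1\leq k$ and $\tau$ vanishes. If there is one bead, the value of $\tau$ is $\pm c_1$, with a sign depending only on $k$. Thus $\tau=-\epsilon\lambda$ for a sign $\epsilon$ determined by the earlier steps.

Regard $H_k(M_k)$ and $H_{k+1}(Y_{k+1})$ as the groups of cellular cycles. For any pair $(\alpha,\beta)$ as in \eqref{pair}, naturality of the connecting homomorphism gives
\begin{equation}\label{linear}
(\xi\beta)_*(\Sigma a_c)=\tau(\alpha_*a_c)=-\lambda(\epsilon\,\alpha_*a_c).
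\end{equation}
Orient the new beads so that their cellular boundary is $\epsilon\,\alpha_*a_c$. If $\xi\beta\simeq\phi$, then \eqref{linear} reads $\lambda(\partial\bar c)=-\partial c$. So the cellular differential is admissible.

Conversely, let $\partial$ be admissible, and suppose that the steps before $d\geq3$ realize it in degrees at most $k=d-2$. Then $a_c\mapsto\epsilon\,\partial\bar c$ is a natural homomorphism
\[
H_k(A)\to H_k(M_k)=H_k(P).
\]
At a model, $Y_{d-1}$ is $k$-connected. Hence $\widetilde M(v,v)$ is $(k-1)$-connected there, and so is $P\simeq M_k$. By Proposition \ref{models}(ii), the homomorphism is induced by a map $(\alpha,\beta):A\to P$. By \eqref{linear} and admissibility, $\xi\beta$ and $\phi$ agree on $H_{k+1}$. As $k+1\geq2$, they are homotopic, again by Proposition \ref{models}(ii). So $(\alpha,\beta)$ is a permitted choice at step $d$, and it realizes $\partial$ in degree $d-1$.

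The last assertion follows from the monoid $R$ in the proof of Theorem \ref{main} and the subalgebra $L$ in the proof of Theorem \ref{chains}, both of which are defined for any presentation.
\end{proof}

Theorem \ref{recognition} may be compared with B. Fresse's description of the iterated bar differential as the solution of a lifting problem over an $E_\infty$-operad \cite{Fresse2}.

\end{document}
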